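\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\Hh}{H}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\ka}{{\mathcal A}}
\newcommand{\kb}{{\mathcal B}}
\newcommand{\kc}{{\mathcal C}}
\newcommand{\ke}{{\mathcal E}}
\newcommand{\kf}{{\mathcal F}}
\newcommand{\kk}{{\mathcal K}}
\newcommand{\ko}{{\mathcal O}}

\begin{document}

\title[Orthogonal bundles of small rank]{Orthogonal bundles of small rank on\\
projective spaces in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an algebraically closed field of odd characteristic, and for every
$n\ge 4$, we show that a positive proportion of all integer vectors
$(c_2,c_4,\dots)$ are the Chern classes of indecomposable orthogonal bundles
of rank $n+1$ on $\P_n$. No smaller rank has this property when $n$ is even,
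and only the rank $n$ is left undecided when $n$ is odd. The hyperbolic
bundles attached to the examples of Vetter and Tango have rank $2n-2$. The
proof iterates an operation, based on the Frobenius morphism, which preserves
the rank of an orthogonal bundle.
\end{abstract}

\maketitle
\thispagestyle{empty}
\tableofcontents

\section*{Introduction}

Coand\u{a} and Trautmann \cite{ct} describe the stable category of vector
bundles on $\P_n$ by means of certain complexes over the exterior algebra, the
HT--complexes, and recover in these terms several of the classical bundles of
small rank. Behind that work lies the question of how small the rank of a
non--split bundle can be. For large $n$ the least rank known is still $n-1$,
attained by the bundles of Vetter \cite{ve} and Tango \cite{ta1} and, for odd
$n$, by the null--correlation bundle, which is symplectic.

We have not been able to lower this bound, and the present paper proves
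nothing new about it. We treat the corresponding question for the remaining
classical structure group, the orthogonal group. Here the known ranks are
about twice as large. Farnik, Frapporti and Marchesi \cite{ffm} showed that
complex instanton bundles of rank $n-1$ are never orthogonal, and orthogonal
instantons of higher rank are studied in \cite{jmw} and \cite{amm}. For large
$n$, the smallest non--split orthogonal bundles that we can extract from the
literature are the hyperbolic bundles $\kf\oplus\kf^\ast$ of rank $2n-2$. The
difficulty is that every section of a symplectic bundle is isotropic, whereas
in the orthogonal case isotropy is a quadratic equation.

In this paper we show that, in odd characteristic, the factor two disappears.
Orthogonal bundles of rank $n+1$ realize a positive proportion of all
self--dual Chern classes, and for even $n$ this is the exact threshold, see
Theorem \ref{main}. The bundles are built by repeating one operation, see
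Proposition \ref{step}. Given a section $s$ of an orthogonal bundle, we do not
try to solve $Q(s)=0$. After pulling back by Frobenius, $Q(s)$ becomes a
$p$th power, hence a product, and a hyperbolic plane absorbs a product.

The use of the identity $(\sum x_iy_i)^p=\sum x_i^py_i^p$ for constructing
bundles goes back to Tango \cite{ta2}, for $p=2$. It was developed by Kumar
\cite{ku} and by Kumar, Peterson and Rao \cite{kpr1} for bundles of rank $2$
and $3$ on $\P_4$ and $\P_5$. Our operation applies their idea to an arbitrary
orthogonal bundle, so that it can be iterated. Indecomposability comes from
the splitting criterion of \cite{kpr2}, and the lower bound for the rank from
the Euler class of Edidin and Graham \cite{eg}. The Chern classes are counted
by a standard argument from Vinogradov's mean value theorem.

\section{Orthogonal bundles and the Frobenius morphism}

\textbf{Notation.}
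Let $k$ be an algebraically closed field of characteristic $p>2$, let
$n\ge4$, and put $m=\lfloor n/2\rfloor$. We write $\P=\P_n(k)$,
$\ko=\ko_\P$, and
$\Hh^i_\ast\ke=\bigoplus_{t}\Hh^i(\P,\ke(t))$,
$\Gamma_\ast=\Hh^0_\ast$. Chern classes are identified with integers by means
of the hyperplane class $h$. A bundle is \textbf{split} if it is a direct sum
of line bundles. It has \textbf{no inner cohomology} if $\Hh^i_\ast\ke=0$ for
$2\le i\le n-2$. In the language of \cite{ct}, its HT--complex then has only
the two linear strands $i=1$ and $i=n-1$.

\subsection{Orthogonal bundles}\label{orth}
An \textbf{orthogonal bundle} is a vector bundle $\ke$ with a quadratic form
$Q:\ke\to\ko$ whose polar form $b(x,y)=Q(x+y)-Q(x)-Q(y)$ is everywhere
non--degenerate. Then $\ke\cong\ke^\ast$, so the odd Chern classes of $\ke$
vanish. We put
\[
c(\ke)=\bigl(c_2(\ke),c_4(\ke),\dots,c_{2m}(\ke)\bigr)\in\Z^m .
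\]
We also use the integers $\pi_j(\ke)$, $1\le j\le m$, defined by
$(2j)!\,\ch_{2j}(\ke)=\pi_j(\ke)h^{2j}$. By Newton's identities, $c(\ke)$ and
$(\pi_1(\ke),\dots,\pi_m(\ke))$ determine each other, and $c_{2j}$ is a
polynomial of weight $j$ in the $\pi_i$, where $\pi_i$ has weight $i$.

\subsection{Isotropic reduction}\label{red}
Let $\kb$ be orthogonal, let $a>0$, and let $x\in\Hh^0\kb(a)$ be a nowhere
vanishing section with $Q(x)=0$. The exact sequences
\begin{gather*}
0\longrightarrow x^\perp\longrightarrow\kb\xrightarrow{\,b(x,-)\,}\ko(a)
\longrightarrow0,\\
0\longrightarrow\ko(-a)\xrightarrow{\ x\ }x^\perp\longrightarrow\kb_x
\longrightarrow0
\end{gather*}
define a vector bundle $\kb_x$, on which $Q$ induces an orthogonal structure.
They give
\[
\Hh^0\kb_x\cong\Hh^0x^\perp,\qquad
\Hh^i_\ast\kb_x\cong\Hh^i_\ast\kb\quad\text{for }2\le i\le n-2 .
\]
Since $b(x,-)$ is surjective, its Koszul complex is exact. Hence $x^\perp$,
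and therefore $\kb_x$, is a quotient of $(\Lambda^2\kb)(-a)$.

\subsection{The Frobenius morphism}\label{frob}
Let $F:\P\to\P$ be the absolute Frobenius morphism. If $\ke$ is orthogonal
then so is $F^\ast\ke$, and we denote its forms again by $Q$ and $b$. A
section $s\in\Hh^0\ke(d)$ gives a section $F^\ast s\in\Hh^0(F^\ast\ke)(pd)$
with the same zero set, and
\[
Q(F^\ast s)=Q(s)^p,\qquad \pi_j(F^\ast\ke)=p^{2j}\pi_j(\ke).
\]
The polynomial ring is free over its subring of $p$th powers, with a basis of
monomials. Consequently every $F_\ast\ko(t)$ is split, and the summands of
$F_\ast\ko$ have degree $\le0$. By the projection formula, $F^\ast\ke$ has no
inner cohomology if $\ke$ has none, and $\Hh^0F^\ast\ke=0$ if $\Hh^0\ke=0$.

\section{The threshold for the rank}

We order Chern classes according to their natural weights. For $T\ge1$ let
\[
B(T)=\bigl\{(c_2,\dots,c_{2m})\in\Z^m:\ |c_{2j}|\le T^{2j}
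\text{ for all }j\bigr\}.
\]
This box has $(2^m+o(1))\,T^{m(m+1)}$ elements.

\subsection{Theorem}\label{main}
{\itshape
\begin{enumerate}
\item[(a)] Let $r\ge n+1$. There is a $\delta=\delta(n,p)>0$ such that, for
all sufficiently large $T$, at least $\delta\,T^{m(m+1)}$ elements of $B(T)$
are of the form $c(\ke)$, where $\ke$ is an orthogonal bundle of rank $r$ on
$\P$ with no inner cohomology and no direct summand of rank $1$. If
$r\le2n-3$, in particular if $r=n+1$, these bundles are indecomposable as
vector bundles.
\item[(b)] Let $r\le2m$. Only $O(T^{m^2})$ elements of $B(T)$ are of the form
$c(\ke)$ with $\ke$ an orthogonal bundle of rank $r$.
\end{enumerate}
In particular, for even $n$, the orthogonal bundles of rank $r$ realize a
positive proportion of $\Z^m$ if and only if $r\ge n+1$.}

\medskip
The bundles in (a) are constructed in Section \ref{section4}. The proof is
completed in Section \ref{section5}.

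\section{Auxiliary results}

The first lemma is contained in the main theorem of \cite{kpr2}. We reproduce
the argument in order to make clear that it is valid in characteristic $p$.

\subsection{Lemma}\label{kpr}
\textit{A vector bundle on $\P$ of rank $r\le n-2$ with no inner cohomology is
split.}

\begin{proof}
Let $\ke$ be any bundle with no inner cohomology. By Horrocks \cite{ho}, it is
the cohomology of a monad $\ka\to\kb\to\kc$ of split bundles. Put
$\kk=\Ker(\kb\to\kc)$. Then $M=\Hh^1_\ast\ke$ is the cokernel of
$\Gamma_\ast\kb\to\Gamma_\ast\kc$. The exact sequence
\[
0\to\Lambda^l\kk\to\Lambda^l\kb\to\Lambda^{l-1}\kb\otimes\kc\to\dots\to
S^l\kc\to0
\]
shows that $\Hh^i_\ast\Lambda^l\kk=0$ for $l<i<n$ and that
$\Hh^l_\ast\Lambda^l\kk\cong S^lM$ for $0<l<n$. Next consider the exact
sequence
\[
0\to D^j\ka\to D^{j-1}\ka\otimes\kk\to\dots\to\ka\otimes\Lambda^{j-1}\kk\to
\Lambda^j\kk\to\Lambda^j\ke\to0,
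\]
where $D^a$ denotes the divided power. If $j<i<n-j$, then
$\Hh^{i+a}_\ast\Lambda^{j-a}\kk=0$ for $0\le a\le j$. If $0<2j\le n$, then
$\Hh^{j+a-1}_\ast\Lambda^{j-a}\kk=0$ for $1\le a\le j$. It follows that
\begin{align}
\Hh^i_\ast\Lambda^j\ke&=0 &&\text{for }j<i<n-j,\label{van}\\
S^jM&\hookrightarrow\Hh^j_\ast\Lambda^j\ke &&\text{for }0<2j\le n.\label{inj}
\end{align}

Suppose now that $\ke$ is non--split of rank $r\le n-2$. By Horrocks'
splitting criterion and Serre duality we may assume, replacing $\ke$ by
$\ke^\ast$ if necessary, that $M\neq0$. Take $j=\lfloor r/2\rfloor+1$. Then
$\Hh^j_\ast\Lambda^j\ke\ne0$ by \eqref{inj}. On the other hand, $\Lambda^j\ke$
is a twist of $\Lambda^{r-j}\ke^\ast$, and $r-j<j<n-(r-j)$. This contradicts
\eqref{van} for $\ke^\ast$.
\end{proof}

Let $J_{s,l}(Y)$ be the number of solutions of
\[
u_1^i+\dots+u_s^i=v_1^i+\dots+v_s^i\qquad(1\le i\le l)
\]
in integers $1\le u_\nu,v_\nu\le Y$. We use Vinogradov's mean value theorem in
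the following form, see \cite[Theorem 1.2]{wo}: if $l\ge3$ and
$s\ge l^2+l+1$, then $J_{s,l}(Y)=O(Y^{2s-l(l+1)/2})$.

\subsection{Lemma}\label{count}
\textit{Let $s=4m^2+2m+1$. For every $\varepsilon>0$ there is an $\eta>0$ with
the following property. If $Y\ge1$ and $U\subset(\Z\cap[1,Y])^s$ has at least
$\varepsilon Y^s$ elements, then the map
\[
\sigma(u)=\Bigl(\sum_\nu u_\nu^2,\ \sum_\nu u_\nu^4,\ \dots,\
\sum_\nu u_\nu^{2m}\Bigr)
\]
takes at least $\eta\,Y^{m(m+1)}$ values on $U$.}

\begin{proof}
For $w\in\Z^{2m}$ let $\rho(w)$ be the number of $u\in(\Z\cap[1,Y])^s$ whose
first $2m$ power sums form the vector $w$. The number of pairs $(u,v)$ for
which these vectors have a given difference $z$ is
\[
\sum_w\rho(w)\rho(w+z)\le\sum_w\rho(w)^2=J_{s,2m}(Y)
=O\bigl(Y^{2s-2m^2-m}\bigr).
\]
If $\sigma(u)=\sigma(v)$, the entries of $z$ of even index vanish. For the
entries of odd index there are $O(Y^{1+3+\dots+(2m-1)})=O(Y^{m^2})$
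possibilities. Hence the number $N$ of pairs $(u,v)\in U^2$ with
$\sigma(u)=\sigma(v)$ is $O(Y^{2s-m(m+1)})$. The Cauchy--Schwarz inequality
gives $\#\sigma(U)\ge(\#U)^2/N$, and the assertion follows.
\end{proof}

\section{The Frobenius reduction}\label{section4}

For $1\le j\le m$ put $\kappa_j=2\bigl((p-2)^{2j}-p^{2j}\bigr)$. These
integers are non--zero.

\subsection{Proposition}\label{step}
{\itshape
Let $\ke$ be an orthogonal bundle of rank $r\ge n+1$, and let $d>0$ be such
that $\ke(d)$ is globally generated. Then there is an orthogonal bundle $\ke'$
of the same rank $r$ with the following properties.
\begin{enumerate}
\item[(a)] $\pi_j(\ke')=p^{2j}\pi_j(\ke)+\kappa_jd^{2j}$ for $1\le j\le m$.
\item[(b)] $\Hh^i_\ast\ke'\cong\Hh^i_\ast F^\ast\ke$ for $2\le i\le n-2$.
\item[(c)] $\ke'(3pd)$ is globally generated.
\item[(d)] $\Hh^0\ke'=0$, provided that either $\Hh^0\ke=0$, or $\ke=\ko^r$
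with the form $y_1^2+\dots+y_r^2$ and $\dim\Hh^0\ko(d)\ge r$.
\end{enumerate}}

\begin{proof}
Let $s$ be a general section of $\ke(d)$. Since $r>n$, it vanishes nowhere,
by Serre's lemma. The form $f=Q(s)$, of degree $2d$, is non--zero because the
sections of $\ke(d)$ generate every fibre. Put $e=(p-2)d$ and consider the
orthogonal bundle
\[
\kb=F^\ast\ke\oplus\ko(-e)\oplus\ko(e),\qquad Q(y,u,v)=Q(y)+uv .
\]
As $pd-e=2d$ and $pd+e=2(p-1)d$, the triple
\[
x=\bigl(F^\ast s,\ f,\ -f^{p-1}\bigr)
\]
is a section of $\kb(pd)$. Its first component vanishes nowhere, and
\[
Q(x)=Q(F^\ast s)-f^p=0 .
\]
We define $\ke'=\kb_x$, see \ref{red}. Its rank is $(r+2)-2=r$.

(a) In the Grothendieck group,
\[
[\ke']=[F^\ast\ke]+[\ko(e)]+[\ko(-e)]-[\ko(pd)]-[\ko(-pd)],
\]
and one takes the Chern character.

(b) This follows from \ref{red}.

(c) The bundle $\kb(pd)$ is globally generated, because
$(F^\ast\ke)(pd)=F^\ast(\ke(d))$ and $0<e<pd$. By \ref{red}, $\ke'(3pd)$ is a
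quotient of $(\Lambda^2\kb)(2pd)=\Lambda^2(\kb(pd))$.

(d) By \ref{red} we have to show that $\Hh^0x^\perp=0$. Since $e>0$, a section
of $x^\perp$ has the form $(y,0,v)$ with $y\in\Hh^0F^\ast\ke$,
$v\in\Hh^0\ko(e)$ and
\begin{equation}\label{rel}
b(F^\ast s,y)+fv=0 .
\end{equation}
As $f\ne0$, it suffices to prove that $y=0$. If $\Hh^0\ke=0$, this follows
from \ref{frob}.

In the second case $s=(s_1,\dots,s_r)$ consists of general forms of degree
$d$, which are linearly independent by assumption. The form $f=\sum s_i^2$ is
square--free. Indeed, this is an open condition, and it holds when
$s_3=\dots=s_r=0$ and $s_1\pm\sqrt{-1}\,s_2$ are two general forms. Write the
constant vector $y$ as $(\lambda_1^p,\dots,\lambda_r^p)$ with $\lambda_i\in k$.
Then \eqref{rel} reads
\[
2\Bigl(\sum\lambda_is_i\Bigr)^p=-fv .
\]
Thus $f$, of degree $2d$, divides the form $\sum\lambda_is_i$ of degree $d$.
This form is therefore zero, and $y=0$.
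\end{proof}

\subsection{Corollary}\label{iter}
\textit{Let $r\ge n+1$ and $s\ge1$. Let $u_1,\dots,u_s$ be integers divisible
by $p^s$, with $u_1\ge rp^s$ and $u_{\nu+1}\ge3u_\nu$ for all $\nu<s$. Then
there is an orthogonal bundle $\ke$ of rank $r$ with no inner cohomology, with
$\Hh^0\ke=0$, and with}
\[
\pi_j(\ke)=\kappa_j\bigl(u_1^{2j}+\dots+u_s^{2j}\bigr),\qquad1\le j\le m .
\]

\begin{proof}
The numbers $d_\nu=p^{\nu-s}u_\nu$ are integers, with $d_1\ge r$ and
$d_{\nu+1}\ge3pd_\nu$. Start with $\ke_0=\ko^r$, and let $\ke_\nu$ be the
bundle obtained from $\ke_{\nu-1}$ by \ref{step}, with $d=d_\nu$. This is
possible by \ref{step},(c). The bundle $\ke=\ke_s$ has no inner cohomology by
(b) and \ref{frob}, and no sections by (d). Finally, (a) gives
$\pi_j(\ke)=\kappa_j\sum_\nu p^{2j(s-\nu)}d_\nu^{2j}$.
\end{proof}

\section{Proof of the theorem}\label{section5}

\subsection{Proof of \ref{main},(a)}
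Let $s=4m^2+2m+1$. For $X\ge rp^s$ let $U$ be the set of all
$(u_1,\dots,u_s)\in(p^s\Z)^s$ with
\[
4^\nu X\le u_\nu\le\tfrac43\,4^\nu X\qquad(1\le\nu\le s).
\]
Every $u\in U$ satisfies the hypotheses of \ref{iter}. Let $\ke_u$ be the
resulting bundle. With $Y=4^{s+1}X$, the set $U$ lies in $[1,Y]^s$ and has at
least $\varepsilon Y^s$ elements, where $\varepsilon>0$ depends only on $n$
and $p$.

Since the $\kappa_j$ are non--zero, $c(\ke_u)$ determines $\sigma(u)$. By
\ref{count}, the vectors $c(\ke_u)$ therefore take at least
$\eta\,Y^{m(m+1)}$ values. Moreover $|\pi_j(\ke_u)|\le s|\kappa_j|Y^{2j}$. By
\ref{orth} there is a constant $C$, depending only on $n$ and $p$, such that
all the $c(\ke_u)$ lie in $B(CY)$. Taking $Y=T/C$ gives the required count.

If $\ko(a)$ were a direct summand of $\ke_u$, then $\ko(-a)$ would be a direct
summand of $\ke_u^\ast\cong\ke_u$. One of these two line bundles has a
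non--zero section, contrary to $\Hh^0\ke_u=0$. Hence every non--zero direct
summand of $\ke_u$ is non--split. It has no inner cohomology, so its rank is
at least $n-1$ by \ref{kpr}. Thus $\ke_u$ is indecomposable if $r\le2n-3$.
\qed

\subsection{Proof of \ref{main},(b)}
If $r<2m$ then $c_{2m}(\ke)=0$. Let $r=2m$. The orientations of $\ke$ form an
\'etale double cover of $\P$, which is trivial. So the structure group of
$\ke$ reduces to $SO(2m)$. For such a bundle, in characteristic $\ne2$, Edidin
and Graham \cite{eg} construct a class $e(\ke)\in A^m(\P)\otimes\Z[\frac12]$
with $e(\ke)^2=(-1)^mc_{2m}(\ke)$.

In both cases $|c_{2m}(\ke)|$ is the square of an integer. In $B(T)$ this
leaves $O(T^m)$ values for $c_{2m}$, and there are $O(T^{m(m-1)})$ values for
$(c_2,\dots,c_{2m-2})$. The product is $O(T^{m^2})$.
\qed

\section{Examples and remarks}

\subsection{Example}\label{first}
Let $X_0,\dots,X_n$ be coordinates on $\P$ and put $f=X_0^2+\dots+X_n^2$. The
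proof of \ref{step} applies to $\ke=\ko^{n+1}$ and $s=(X_0,\dots,X_n)$. It
gives the self--dual monad
\[
0\to\ko(-p)\xrightarrow{\ x\ }\ko^{n+1}\oplus\ko(2-p)\oplus\ko(p-2)
\longrightarrow\ko(p)\to0
\]
with $x=(X_0^p,\dots,X_n^p,f,-f^{p-1})$. Its cohomology $\ke'$ is an
indecomposable orthogonal bundle of rank $n+1$, defined over the prime field.
Its total Chern class is $(1-(p-2)^2h^2)/(1-p^2h^2)$. The two linear strands
of its HT--complex come from the module
\[
\Hh^1_\ast\ke'\cong
\bigl(k[X_0,\dots,X_n]/(X_0^p,\dots,X_n^p,f)\bigr)(p)
\]
and from a twist of its dual. This bundle may be regarded as an orthogonal
counterpart of the null--correlation bundle.

\subsection{Remark}\label{inner}
The iteration in \ref{iter} can start from any orthogonal bundle $\ke_0$ of
rank $r\ge n+1$, if $u_1$ is large. This only adds the constant
$p^{2js}\pi_j(\ke_0)$ to $\pi_j$. Hence a positive proportion of $\Z^m$ is
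realized by orthogonal bundles of rank $r$ whose modules $\Hh^i_\ast$,
$2\le i\le n-2$, are those of one fixed Frobenius pull--back of $\ke_0$.

\subsection{Remark}\label{open}
For odd $n$ the rank $r=n$ is not covered by Theorem \ref{main}. The
construction fails there because a general section of $\ke(d)$ has zeros for
large $d$. Part (b) and its proof are valid in characteristic $0$. The proof
of part (a) is not, and we do not know the threshold over the complex numbers.

\end{document}
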